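\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\pn}{\mathcal P(\N)}
\newcommand{\pnf}{\mathcal P(\N)/\mathrm{fin}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Triv}{\mathsf{Triv}}
\newcommand{\rs}{{\restriction}}

\title[Nowhere trivial automorphisms and simplicity]{A Nowhere Trivial Automorphism Does Not Make the Automorphism Group of $\pnf$ Simple}
\author{Claude}
\date{Autonomous unpublished manuscript}

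\begin{document}
\begin{abstract}
The existence of a nowhere trivial automorphism of $\pnf$ does not imply that the group of all automorphisms is simple, even under Martin's Axiom with the continuum arbitrarily large. This answers a question of Hart and van Mill. In the model constructed, a single ccc partial order makes all the automorphisms trivial.
\end{abstract}
\maketitle

\section{Introduction}
In \cite{vD} van Douwen showed that the group $\Triv$ of trivial automorphisms of $\pnf$ is not simple. A trivial automorphism is one induced by a bijection $g:A\to B$ between cofinite sets, and its \emph{index} $|\N\setminus A|-|\N\setminus B|$ defines a homomorphism of $\Triv$ onto $\Z$. Consequently the group $\Aut$ of all automorphisms is not simple in models where every automorphism is trivial, such as those of Shelah \cite{Sh}, Veli\v{c}kovi\'c \cite{V2} and Dow \cite{Dow}. On the other hand, $\Aut$ is simple under the Continuum Hypothesis, and Fuchino \cite{Fu} proved that it remains so after $\aleph_2$ Cohen reals are added.

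Hart and van Mill ask whether the existence of a non-trivial automorphism, or at least of a nowhere trivial one, implies that $\Aut$ is simple. This is Question~2 of \cite{HvM2}, the current version of their problem list \cite{HvM1}; nowhere trivial automorphisms are called totally non-trivial there. It will be shown that both forms of the question have a negative answer. The model satisfies Martin's Axiom, has the continuum as large as desired and contains a nowhere trivial automorphism, yet the index extends to all of $\Aut$. Nor is the index the only reason for the failure of simplicity, since $\Triv$ is contained in $2^{\mathfrak c}$ subgroups of index two. Moreover $|\Aut|=\mathfrak c$.

The difficulty is to keep one nowhere trivial automorphism while controlling all the others. Shelah and Stepr\=ans \cite{SS} obtained a nowhere trivial automorphism together with Martin's Axiom, but placed no restriction on the rest of the group. Stepr\=ans \cite{St} controlled the size of $\Aut$ in models of Martin's Axiom with non-trivial automorphisms, but there every automorphism is somewhere trivial.

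Section~2 describes a variation on the generic tower of permutations of \cite{SS}, and shows that forcing a permutation on top of the tower leaves the old reals non-meagre. Section~3 shows that after such a forcing each old automorphism either is induced by a function or can be obstructed by a ccc partial order. It adapts arguments of Todor\v{c}evi\'c \cite{To} and Veli\v{c}kovi\'c \cite{V1,V2}. Section~4 combines the two and constructs the quotients of $\Aut$.

\section{A generic tower of permutations}
An asterisk, as in $=^*$ and $\subseteq^*$, allows finitely many exceptions, and $\chi_x$ is the characteristic function of $x$. Stronger forcing conditions are larger. An automorphism $\Psi$ is \emph{nowhere trivial} if there is no infinite $a$ with a one-to-one $g:a\to\N$ such that $\Psi([x])=[g[x]]$ for all $x\subseteq a$. A \emph{lifting} of $\Psi$ is a map $\psi:\pn\to\pn$ such that $\Psi([x])=[\psi(x)]$.

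The group of permutations of $\N$ with finite support is denoted by $S$. The \emph{variants} of a permutation $F$ are the members of $SF=FS$. For finite $B\subseteq\pn$ let $F|B$ be the function with domain $B$ which sends $b$ to $F[b]$, and say that $F$ \emph{obeys} $q$ if $q=F|\dom(q)$. Throughout, $\kappa\geq\aleph_2$ is a regular cardinal such that $\mu^{\aleph_0}<\kappa$ for all $\mu<\kappa$.

\begin{definition}\label{d:tower}
A \emph{tower iteration} is a finite support iteration $\{\PP_\alpha\}_{\alpha\leq\kappa}$ with $\PP_{\alpha+1}=\PP_\alpha*\QQ_\alpha*\RR_\alpha$, together with a final factor $\QQ_\kappa$, of the following kind. The extensions by $\PP_\alpha$ and by $\PP_\alpha*\QQ_\alpha$ are denoted by $V_\alpha$ and $W_\alpha$ respectively.
\begin{enumerate}
\item $\QQ_0$ is trivial and $F_0$ is the identity.
\item If $0<\alpha\leq\kappa$ then $\QQ_\alpha$, ordered by inclusion, consists of all $F|B$ such that, for some $\beta<\alpha$, $F$ is a variant of $F_\beta$ and $B$ is a finite subset of $\pn\cap V_{\beta+1}$. Put $F_\alpha(n)=m$ if $q(\{n\})=\{m\}$ for some $q$ in the generic filter on $\QQ_\alpha$.
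\item $\RR_\alpha$ is, in $W_\alpha$, a ccc partial order on an ordinal less than $\kappa$. It adds a Cohen real whenever $\alpha$ is a successor.
\end{enumerate}
\end{definition}

The model of interest is $V_\kappa$, while $W_\kappa$ serves only to analyse it. Notice that $F_\beta$ governs all the sets in $V_{\beta+1}$, including those added after $F_\beta$ by $\RR_\beta$. This will be essential in Lemma~\ref{l:reflect}.

\begin{lemma}\label{l:basic}
Let $\beta<\alpha\leq\kappa$ and let $B\subseteq\pn\cap V_{\beta+1}$ be finite.
\begin{enumerate}
\item The members of $\QQ_\alpha$ with domain $B$ are exactly the $F|B$ with $F$ a variant of $F_\beta$.
\item $F_\alpha$ is a permutation, and the generic filter consists of the conditions it obeys.
\item The variants of $F_\alpha$ and the variants of $F_\beta$ have the same restrictions to $B$.
\item Every variant of $F_\alpha$ is $\QQ_\alpha$-generic over $V_\alpha$ and yields the same extension $W_\alpha$. Every condition in $\QQ_\alpha$ is obeyed by one of these variants.
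\end{enumerate}
\end{lemma}
\begin{proof}
The proof is by induction on $\alpha$. Assertion (1) follows from (3) for ordinals below $\alpha$. It implies that any set belonging to $\bigcup_{\gamma<\alpha}\pn\cap V_{\gamma+1}$ can be added to the domain of any condition, and any singleton to its range. Hence $F_\alpha$ is a permutation. If $q$ is in the generic filter and $b,\{n\}\in\dom(q)$, then $n\in b$ if and only if $F_\alpha(n)\in q(b)$. By density, $F_\alpha$ obeys every member of the filter. Conversely, a condition obeyed by $F_\alpha$ is contained in any member of the filter with a larger domain. This proves (2).

By (1) and (2) there is $\pi\in S$ such that $F_\alpha|B=(\pi F_\beta)|B$, which gives (3). For (4), use (3) and the fact that the map sending $F|B'$ to $(\pi F)|B'$ is an automorphism of $\QQ_\alpha$ for each $\pi\in S$.
\end{proof}

Since $\QQ_\alpha$ is closed under subsets, two conditions are compatible exactly when their union is a condition. By (1), this does not depend on $\alpha$. By (4), any statement about $W_\alpha$ with parameters from $V_\alpha$ is decided by the empty condition.

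The idea of the next proof, which is to splice two chains of promises, comes from \cite{SS}.

\begin{lemma}\label{l:ccc}
$\PP_\xi*\QQ_\xi$ has the countable chain condition for every $\xi\leq\kappa$.
\end{lemma}
\begin{proof}
By induction and the use of finite supports, $\PP_\xi$ may be assumed to be ccc. For $\beta<\xi$ and $\pi\in S$, the conditions $(\pi F_\beta)|B$ with $B\subseteq V_{\beta+1}$ form a centred set. If the cofinality of $\xi$ is not $\omega_1$ then, by Lemma~\ref{l:basic}(1), every uncountable subset of $\QQ_\xi$ has uncountable intersection with one of these sets. So suppose that $\xi$ has cofinality $\omega_1$.

Write $p(\gamma)$ for the $\QQ_\gamma$-coordinate of $p\in\PP_\xi*\QQ_\xi$. Say that $p$ \emph{descends to} $\nu$ if there are
\begin{itemize}
\item ordinals $\xi=\gamma_0>\gamma_1>\dots>\gamma_n=\nu$, all counted as members of $\supp(p)$,
\item $\pi_0,\dots,\pi_n\in S$ with $\pi_0$ the identity,
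\item $\PP_{\gamma_l+1}$-names $B_l$ for finite subsets of $\pn$, for $1\leq l\leq n$,
\end{itemize}
such that $p(\gamma_{l-1})$ is the name for $(\pi_{l-1}^{-1}\pi_lF_{\gamma_l})|B_l$ whenever $1\leq l\leq n$. With $\tilde F_{\gamma_l}=\pi_lF_{\gamma_l}$, this coordinate is the promise that $\tilde F_{\gamma_{l-1}}$ will agree with $\tilde F_{\gamma_l}$ on $B_l$.

Every condition has an extension descending to $0$. To find one, extend the part below $\xi$ so as to decide $\gamma_1$, $\pi_1$ and the name $B_1$, then do the same below $\gamma_1$, and so on. Moreover, if $p$ descends to $0$ and $\mu<\xi$, then $p$ can be made to descend to $\mu$ by extending only its part in $\PP_{\mu+1}$. Indeed, take the first $l$ with $\gamma_l\leq\mu$, decide some $\pi$ such that $(\pi F_\mu)|B_l=\tilde F_{\gamma_l}|B_l$, and rewrite $p(\gamma_{l-1})$ accordingly.

Now let $\{p_i\}_{i<\omega_1}$ be conditions descending to $0$, and let $\{\delta_i\}_{i<\omega_1}$ be increasing, continuous and cofinal in $\xi$. By pressing down, there are $\mu<\xi$ and an uncountable set of indices on which $\mu<\delta_i$, $\supp(p_i)\cap\delta_i\subseteq\mu+1$, and $\supp(p_i)\cap\xi\subseteq\delta_j$ for $i<j$. Make these conditions descend to $\mu$ and thin out so that they all use the same variant $\tilde F_\mu$. Choose $i<j$ such that $p_i\rs(\mu+1)$ and $p_j\rs(\mu+1)$ have a common extension $s\in\PP_{\mu+1}$.

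Let $\gamma_l,B_l$ for $l\leq n$ describe the descent of $p_i$, and let $\gamma'_l,B'_l$ for $l\leq n'$ describe that of $p_j$. Put $B=B_1$ and $B'=B'_{n'}$. Thus $B$ is a $\PP_{\gamma_1+1}$-name and $B'$ is a $\PP_{\mu+1}$-name. Let $r$ agree with $s$ up to $\mu$, with $p_i$ on $(\mu,\delta_j)$ and with $p_j$ on $[\delta_j,\xi]$, except for these changes:
\begin{itemize}
\item at $\gamma_l$, for $0<l<n$, add $B'$ to the domain of the promise;
\item at $\gamma'_{n'-1}$, promise instead that $\tilde F_{\gamma'_{n'-1}}$ agrees with $\tilde F_{\gamma_1}$ on $B\cup B'$;
\item at $\gamma'_l$, for $l<n'-1$, add $B$ to the domain of the promise.
\end{itemize}
Since $\gamma_1<\delta_j\leq\gamma'_{n'-1}$, all of these name conditions. The first change ensures that $r\rs\delta_j$ forces $\tilde F_{\gamma_1}|B'=\tilde F_\mu|B'$. Hence the second change strengthens the promise it replaces, and $r\geq p_j$. The second and third changes ensure that $r\rs\xi$ forces $r(\xi)\supseteq\tilde F_{\gamma_1}|B=p_i(\xi)$. Therefore $r\geq p_i$ as well.
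\end{proof}

It follows that, with the usual choice of names, $|\PP_\alpha|<\kappa$ for $\alpha<\kappa$.

\begin{lemma}\label{l:generic}
Let $\eta<\kappa$ be a successor ordinal and let $c\in V_{\eta+1}$ be Cohen over $W_\eta$. If $\eta\leq\alpha\leq\kappa$ and $F$ is a variant of $F_\alpha$, then $(F,c)$ is generic over $V_\eta$ for the product of $\QQ_\eta$ and Cohen forcing.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:basic}, the conditions of $\QQ_\eta$ obeyed by $F$ form a filter. Genericity is proved by induction on $\alpha$, the case $\alpha=\eta$ being the product lemma. Let $\alpha>\eta$ and let $D\in V_\eta$ be dense in the product. The set
$$\{q\in\QQ_\alpha:(\exists(r,s)\in D)\ r\subseteq q\text{ and }s\subseteq\chi_c\}$$
belongs to $V_\alpha$, so it suffices to see that it is dense. Any $q\in\QQ_\alpha$ has the form $F'|B$, where $F'$ is a variant of some $F_\beta$ with $\eta\leq\beta<\alpha$ and $B\subseteq V_{\beta+1}$. By the induction hypothesis there is $(r,s)\in D$ such that $F'$ obeys $r$ and $s\subseteq\chi_c$. Then $q\cup r$ is the required extension.
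\end{proof}

\begin{corollary}\label{c:chain}
Let $\xi\leq\kappa$ have uncountable cofinality. The models $V_\eta[F_\xi]$, for successor ordinals $\eta<\xi$, form an increasing chain whose union contains every real of $W_\xi$. Over each of them there is a Cohen real in $V_\xi$.
\end{corollary}
\begin{proof}
By Lemma~\ref{l:ccc}, a nice $\QQ_\xi$-name for a real is countable. It is therefore a $\QQ_\eta$-name belonging to $V_\eta$ for some successor $\eta<\xi$, and its value is computed from $F_\xi$. The rest follows from Lemma~\ref{l:generic}.
\end{proof}

By Lemma~\ref{l:basic}(3), setting $\Phi([x])=[F_\alpha[x]]$ for $x\in V_{\alpha+1}$ defines an automorphism $\Phi$ of $\pnf$ in $V_\kappa$, and $\Phi([x])=[F_\kappa[x]]$ for all $x\in V_\kappa$. Call $x$ \emph{invariant} if there is $\alpha<\kappa$ such that $x\in V_{\alpha+1}$ and $F_\alpha[x]=x$.

\begin{lemma}\label{l:Phi}
In $V_\kappa$ the automorphism $\Phi$ is nowhere trivial, and there are $\kappa$ invariant sets no two of which are almost equal.
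\end{lemma}
\begin{proof}
Suppose that a one-to-one $g$ induces $\Phi$ on an infinite set $a$, and choose $\alpha$ with $a,g\in V_\alpha$. Two one-to-one functions which differ infinitely often map some infinite set to disjoint sets, and such a set can be found in any model containing them. Hence $F_\alpha\rs a=^*g=^*F_{\alpha+1}\rs a$. However, let $F|B\in\QQ_{\alpha+1}$, with $F$ a variant of $F_\alpha$. There are arbitrarily large distinct $n,n'\in a$ in the same atom of the algebra generated by $B$. If $\tau$ transposes them, then $(F\tau)|(B\cup\{\{n\}\})$ extends $F|B$ and forces $F_{\alpha+1}(n)\neq F(n)=F_\alpha(n)$. This contradicts genericity.

Induction and density show that, for each $\alpha$, infinitely many initial segments of $\N$ are mapped onto themselves by $F_\alpha$. These divide $\N$ into finite intervals. For a successor $\alpha$, let $x_\alpha$ be the union of the intervals selected by a real of $V_{\alpha+1}$ which is Cohen over $W_\alpha$. Then $x_\alpha$ is invariant and belongs to $V_{\alpha+1}\setminus V_\alpha$.
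\end{proof}

\section{Obstructing automorphisms}
This section uses only the conclusion of Corollary~\ref{c:chain}. The universe is denoted by $W$. It has an inner model $U$ and a uniformly definable increasing sequence of inner models $\{M_i\}_{i<\omega_1}$, all satisfying ZFC, such that
\begin{itemize}
\item every real of $W$ belongs to some $M_i$;
\item $U$ contains a Cohen real over each $M_i$.
\end{itemize}
Fix $\psi\in U$ which is, in $U$, a lifting of an automorphism of $\pnf$.

\begin{definition}\label{d:correct}
Let $b\in\pn\cap U$. A function $h:b\to\N$ in $W$ is \emph{correct at} $x\in\pn\cap U$ if $h^{-1}(x)=^*\psi(x)\cap b$. It is \emph{correct} if it is correct at every such $x$.

If $f,g\in U$ are partial functions from $\N$ to $2$, then $g$ is a \emph{transform} of $f$ if $g^{-1}\{l\}=^*\psi(f^{-1}\{l\})$ for $l<2$.

An \emph{obstruction}, in an extension of $W$, consists of a set $z\subseteq\N$ and an uncountable family of pairwise incompatible partial functions from $\N$ to $2$. Each member of the family must be either a transform of some $f\subseteq\chi_z$ or of the form $\chi_z\circ h$ with $h\in W$ correct. Say that $\psi$ \emph{can be obstructed} if some ccc partial order of size at most $\aleph_1$ forces over $W$ that there is an obstruction.
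\end{definition}

\begin{lemma}\label{l:unique}
Let $M$ be any inner model of $W$ over which $U$ contains a Cohen real, and let $b\in\pn\cap U$.
\begin{enumerate}
\item Correct functions $b\to\N$ in $M$ are finite-to-one, and any two are almost equal.
\item Suppose that for each finite $Z\subseteq\pn\cap U$ some $h:b\to\N$ in $M$ is correct at all members of $Z$. Then some $h:b\to\N$ in $M$ is correct.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $z_0,z_1\in U$ such that $z_0$ and $\psi(z_1)$ are Cohen over $M$. If $h\in M$ is correct at $z_1$, then no fibre of $h$ is split by $\psi(z_1)$, so $h$ is finite-to-one. If $h,h'\in M$ are finite-to-one and differ infinitely often, then $z_0$ separates $h(m)$ from $h'(m)$ for infinitely many $m$. Hence all functions $b\to\N$ in $M$ which are correct at both $z_0$ and $z_1$ are almost equal. Both assertions follow.
\end{proof}

The next lemma is Todor\v{c}evi\'c's argument from \cite[Chapter 4]{To}, with the models $M_i$ taking the place of the Continuum Hypothesis. That a fragment of the Open Colouring Axiom is compatible with a large continuum is due to Farah; see the introduction of \cite{GN}. A set is a \emph{clique} for a graph if any two of its points are joined, and is \emph{independent} if no two are.

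\begin{lemma}\label{l:open}
Let $Y\subseteq\N^\N$ be closed, let $K\subseteq Y^2$ be relatively open, symmetric and irreflexive, and let $X\subseteq Y$. Then one of the following holds:
\begin{enumerate}
\item for some $i$, the closed independent sets coded in $M_i$ cover $X$;
\item some ccc partial order of size $\aleph_1$ forces that $X$ contains an uncountable clique.
\end{enumerate}
The model $U$ plays no part in this.
\end{lemma}
\begin{proof}
If (1) fails, choose increasing ordinals $j_i$ and points $x_i\in X$, for $i<\omega_1$, such that $M_{j_i}$ contains $x_{i'}$ for all $i'<i$, while $x_i$ lies in no closed independent set coded in $M_{j_i}$. The points $x_i$ are distinct. Tuples of them will be listed in order of increasing index.

It will be shown by induction on $n\geq1$ that any uncountable family $\mathcal F$ of pairwise disjoint $n$-tuples has members $s,t$ with $(s(l),t(l))\in K$ for all $l<n$. The closure $\overline{\mathcal F}$ is coded in some $M_j$. Hence, for all but countably many $s\in\mathcal F$, if $s(n-1)=x_i$ then the closed set
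$$C_s=\{y:(s\rs(n-1))^\frown y\in\overline{\mathcal F}\}$$
is coded in $M_{j_i}$. It contains $x_i$, so it is not independent. Thus there are basic open sets $O,O'$ with $O\times O'\subseteq K$ which both meet $C_s$ for uncountably many $s$. Among these there are $s,t$ with $(s(l),t(l))\in K$ for all $l<n-1$; this is vacuous if $n=1$ and is the induction hypothesis otherwise. Take $y\in C_s\cap O$ and $y'\in C_t\cap O'$. Since $K$ is open, members of $\mathcal F$ close enough to $(s\rs(n-1))^\frown y$ and $(t\rs(n-1))^\frown y'$ are as required.

Now consider the finite cliques in $\{x_i\}_{i<\omega_1}$, ordered by inclusion. Given uncountably many, pass to a $\Delta$-system and remove the root. It may be assumed that the remaining tuples all lie in one product $O_0\times\dots\times O_{n-1}$ of basic open sets with $O_l\times O_{l'}\subseteq K$ for $l\neq l'$. The previous paragraph provides two compatible conditions. So the partial order is ccc, and therefore some condition forces the generic clique to be uncountable.
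\end{proof}

The following is a relative form of the theorem of \cite{V1} that automorphisms with Borel liftings are trivial.

\begin{lemma}\label{l:cohen}
Let $a,b\in U\cap M_i$ be infinite sets with $\psi(a)=^*b$. Suppose that $\psi(x)\in M_i[x]$ whenever $x\in U$ is a Cohen subset of $a$ over $M_i$. Then there is a correct $h:b\to\N$.
\end{lemma}
\begin{proof}
Write $M=M_i$. The first step is to find, for each such Cohen set $x$, a function $h_x:b\to a$ in $M$ which is correct at $x$.

Using a real of $U$ which is Cohen over some $M_j\supseteq M[x]$, split $a\setminus x$ to obtain a partition $(x_0,x_1,x_2)\in U$ of $a$ which is Cohen generic over $M$ and has $x_0=x$. Each $x_l$ is a Cohen subset of $a$ over $M$, so $\psi(x_l)$ is the value $T_l(x_l)$ of a name $T_l\in M$. There are $k$ and $n$ such that the restriction of the partition to $a\cap k$ forces that each $m\in b\setminus n$ belongs to exactly one of the three values.

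Fix $m\in b\setminus n$. For $y$ a Cohen subset of $a\setminus k$ over $M$, let $f_l(y)$ be $1$ if $m\in T_l((x_l\cap k)\cup y)$ and $0$ otherwise. The functions $f_l$ are continuous on the Cohen sets, and
\begin{equation}\label{e:sum}
f_0(y_0)+f_1(y_1)+f_2(y_2)=1
\end{equation}
for every generic partition $(y_0,y_1,y_2)$ of $a\setminus k$. For $u\in a\setminus k$ put $d_l(y)=f_l(y\cup\{u\})-f_l(y\setminus\{u\})$. Placing $u$ in each of the three pieces in turn, \eqref{e:sum} yields $d_0(y_0)=d_1(y_1)=d_2(y_2)$. Moving a point from one piece to another leaves the third piece unchanged, and so does not affect this common value. Since the finite modifications of a partition are dense, continuity shows that $d_0,d_1,d_2$ are all equal to one constant $\lambda_u\in\{-1,0,1\}$.

If $\lambda_u=-1$ then $f_l(y)=1-\chi_y(u)$ for each $l$, which contradicts \eqref{e:sum}. If $\lambda_u=1$ for some $u$, then $f_0(y)=\chi_y(u)$; in this case put $h_x(m)=u$. If every $\lambda_u$ is $0$, then $f_0$ is constant by continuity. In that case put $h_x(m)=\min(x)$ if the constant is $1$, and $h_x(m)=\min(a\setminus x)$ if it is $0$. Define $h_x$ arbitrarily on $b\cap n$. The cases are determined by the forcing relation of $M$, so $h_x\in M$, and $h_x$ is correct at $x$.

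The second step is to verify the hypothesis of Lemma~\ref{l:unique}(2). Let $Z\subseteq\pn\cap U$ be finite, and enlarge it to contain a set $z_1$ with $\psi(z_1)$ Cohen over $M$. Choose $j\geq i$ such that $Z\cup\psi[Z]\subseteq M_j$, and let $x\in U$ be a Cohen subset of $a$ over $M_j$. Put $h=h_x$. For $z\in Z$ the set $x'=x\triangle(z\cap a)$ is also Cohen, and with $h'=h_{x'}$ it follows that
\begin{equation}\label{e:diff}
\psi(z)\cap b=^*h^{-1}(x)\,\triangle\, h'^{-1}(x)\,\triangle\, h'^{-1}(z).
\end{equation}
In particular $h^{-1}(x)\triangle h'^{-1}(x)\in M_j$. Hence there are only finitely many pairs $(h(m),h'(m))$ with $h(m)\neq h'(m)$, since otherwise no Cohen condition could decide this set.

Each fibre of $h$ is therefore a finite union of sets $h^{-1}\{u\}\cap h'^{-1}\{u'\}$. These belong to $M$ and, by \eqref{e:diff}, are not split by $\psi(z)$. Taking $z=z_1$ shows that $h$ is finite-to-one. But then $h=^*h'$ for every $z\in Z$, and \eqref{e:diff} says that $h$ is correct at $z$.
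\end{proof}

The graph in the next proof, and the use of long gaps, are adapted from \cite{V2}. Here the tree-like family has to be placed on the side of the range of $\psi$, and an extra coordinate is added to keep the graph open.

\begin{lemma}\label{l:tree}
Suppose that $\psi$ cannot be obstructed. Let $\{I_t\}_{t\in2^{<\N}}\in U$ be pairwise disjoint, non-empty, finite subsets of $\N$, and put $b_r=\bigcup_nI_{r\rs n}$ for $r\in2^\N$. Then for some $r\in U$ there is a correct $h:b_r\to\N$.
\end{lemma}
\begin{proof}
In $U$ choose sets $D_t$ with $\psi(D_t)=^*\bigcup_{s\supseteq t}I_s$, such that $D_t\cap D_{t'}=\emptyset$ for distinct $t,t'$ of the same length. For $r\in2^\N\cap U$ choose $a_r$ with $\psi(a_r)=^*b_r$, and $e_r\in\N^\N$ such that $a_r\setminus e_r(n)\subseteq D_{r\rs n}$ for all $n$.

Identify partial functions from $\N$ to $2$ with points of $3^\N$. Let $Y$ be the closed set of all $(r,e,f,g)\in2^\N\times\N^\N\times3^\N\times3^\N$ such that $\dom(f)\setminus e(n)\subseteq D_{r\rs n}$ for all $n$. Join $(r,e,f,g)$ to $(r',e',f',g')$ if $r\neq r'$, the functions $f$ and $f'$ are compatible, and $g$ and $g'$ are not. If $r\rs n\neq r'\rs n$ then
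\begin{equation}\label{e:finite}
\dom(f)\cap\dom(f')\subseteq\max(e(n),e'(n)),
\end{equation}
so the graph is open. Let $X$ consist of all $(r,e_r,f,g)\in U$ such that $\dom(f)\subseteq a_r$ and $g$ is a transform of $f$. In a clique, the functions $f$ are all contained in one $\chi_z$ and the functions $g$ are pairwise incompatible. An uncountable clique in $X$ would thus be an obstruction. By Lemma~\ref{l:open}, $X$ is covered by the closed independent sets coded in some $M_i$.

Choose $r\in2^\N\cap U\setminus M_i$. Choose $j\geq i$ with $a_r,b_r\in M_j$, and a set $c\in U$ which is Cohen over $M_j$. Finally choose $j'\geq j$ such that $c$, $\psi(a_r\cap c)$ and $\psi(a_r\setminus c)$ belong to $M_{j'}$. Let $a$ be either $a_r\cap c$ or $a_r\setminus c$. It suffices to show that $\psi(x)\in M_{j'}[x]$ for every $x\subseteq a$ in $U$. The same will then hold for every $x\subseteq a_r$ in $U$, and Lemma~\ref{l:cohen} will apply.

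Given $x$, put $f=\chi_x\rs a$ and $g=\chi_{\psi(x)}\rs\psi(a)$. The point $(r,e_r,f,g)$ lies in a closed independent set $C$ coded in $M_i$. By absoluteness, $M_i$ contains a sequence $\{(r_n,e_n,f_n,g_n)\}_{n\in\N}$ which is dense in $C$. Note that $r_n\neq r$ for all $n$. It will be shown that, for $m\in\psi(a)$,
\begin{equation}\label{e:define}
m\in\psi(x)\iff(\exists n)\ f_n\text{ is compatible with }f\text{ and }g_n(m)=1.
\end{equation}
The implication from right to left holds because $C$ is independent.

For the other implication, work in $M_j$. For each $k$ choose a finite $E_k\subseteq\N$ such that every pair of the form $(f_n\rs k,g_n\rs k)$ occurs with some $n\in E_k$. By \eqref{e:finite} there is $\ell(k)>k$ such that $\dom(f_n)\cap a_r\subseteq\ell(k)$ for all $n\in E_k$. Since $c$ is Cohen over $M_j$, there is $k>m$ such that $a\cap[k,\ell(k))=\emptyset$. By density, some $n\in E_k$ satisfies $f_n\rs k=f\rs k$ and $g_n\rs k=g\rs k$. Then $f_n$ is compatible with $f$ and $g_n(m)=g(m)$.

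This proves \eqref{e:define}, which defines $\psi(x)\cap\psi(a)$ in $M_{j'}[x]$. That set is almost equal to $\psi(x)$.
\end{proof}

\begin{theorem}\label{t:dichotomy}
If $\psi$ cannot be obstructed, then there is a correct function with domain $\N$.
\end{theorem}
\begin{proof}
Let $z\subseteq\N$ be Cohen over $W$. Every real of $W[z]$ belongs to some $M_i[z]$. So Lemma~\ref{l:open} can be applied in $W[z]$ to the graph of incompatibility on $3^\N$ and the set
$$X=\{\chi_z\circ h:h\in W\text{ is correct}\}.$$
No Cohen condition forces the second alternative, for then a two-step iteration would obstruct $\psi$. The union of a closed independent set coded in $M_i[z]$ is a partial function belonging to $M_i[z]$. Hence there is $i$ such that every member of $X$ extends to a function $\N\to2$ in $M_i[z]$.

Let $h$ be correct. Choose a name $\dot g\in M_i$ for a function $\N\to2$, and a finite initial segment $s$ of $\chi_z$ which forces $\chi_{\dot z}\circ h\subseteq\dot g$ over $W$. For each $m$ there is at most one $u\geq|s|$ such that $s\Vdash\dot g(m)=\chi_{\dot z}(u)$. This defines a partial function $m\mapsto u$ in $M_i$, and it agrees with $h$ wherever $h(m)\geq|s|$. By Lemma~\ref{l:unique}(1), $h$ is finite-to-one. It has thus been shown that every correct function is almost contained in a member of $\N^\N\cap M_i$.

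Now let $Z\subseteq\pn\cap U$ be finite and choose $j\geq i$ with $Z\cup\psi[Z]\subseteq M_j$. Enumerate $2^{<\N}$ level by level, and let $\{I_t\}_{t\in2^{<\N}}\in U$ be consecutive non-empty intervals whose lengths form a Cohen real over $M_j$. For each infinite $d\subseteq\N$ in $M_j$ there are infinitely many $n$ such that $d$ meets $I_t$ for all $t\in2^n$. So $d\cap b_r$ is infinite for every $r$.

By Lemma~\ref{l:tree} there is a correct function on some $b_r$. Let $h\in\N^\N\cap M_i$ almost contain it. For $x\in Z$, the set $h^{-1}(x)\triangle\psi(x)$ belongs to $M_j$ and has finite intersection with $b_r$, so it is finite. Thus $h$ is correct at every member of $Z$. Since $i$ does not depend on $Z$, Lemma~\ref{l:unique}(2) completes the proof.
\end{proof}

\section{Martin's Axiom and quotients of the automorphism group}
Return to a tower iteration, and let $\psi\in V_\kappa$ be a lifting of an automorphism.

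\begin{definition}
An ordinal $\xi<\kappa$ \emph{reflects} $\psi$ if it has cofinality $\omega_1$, the restriction $\psi\rs V_\xi$ belongs to $V_\xi$, and
$$\bigl(H(\aleph_1)^{V_\xi},\in,\psi\rs V_\xi,\QQ_\xi\bigr)\prec\bigl(H(\aleph_1)^{V_\kappa},\in,\psi,\QQ_\kappa\bigr).$$
\end{definition}

For such $\xi$, Corollary~\ref{c:chain} shows that Section~3 applies to $U=V_\xi$, $W=W_\xi$ and $\psi\rs V_\xi$. Correctness then refers only to sets in $V_\xi$, whereas the set $z$ of an obstruction is new. The main point of the next lemma is that correct functions remain correct at the sets added by $\RR_\xi$.

\begin{lemma}\label{l:reflect}
Suppose that $\xi$ reflects $\psi$.
\begin{enumerate}
\item If $W_\xi$ contains a correct function with domain $\N$, then $W_\kappa$ contains a function $h:\N\to\N$ such that $h^{-1}(x)=^*\psi(x)$ for all $x\in\pn\cap V_\kappa$.
\item If $h:b\to\N$ in $W_\xi$ is correct, then $h^{-1}(z)=^*\psi(z)\cap b$ for all $z\in\pn\cap V_{\xi+1}$.
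\item $V_{\xi+1}$ contains no obstruction.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h:b\to\N$ in $W_\xi$ be correct. Represent a name for $h$ by a countable set $T\in V_\xi$ of triples $(m,u,r)$. For each $m\in b$ the conditions $r$ form a maximal antichain of $\QQ_\xi$, and $u$ is the value which $r$ assigns to $m$. Let $q_0$ be a condition obeyed by $F_\xi$ which forces correctness. The following then holds in $V_\xi$, with $\QQ=\QQ_\xi$:
\begin{equation}\label{e:forced}
\parbox{0.82\textwidth}{for all $x\subseteq\N$ and all $q\supseteq q_0$ in $\QQ$ there are $q'\supseteq q$ in $\QQ$ and $n\in\N$ such that, whenever $(m,u,r)\in T$, $m\geq n$ and $r\cup q'\in\QQ$, then $u\in x$ if and only if $m\in\psi(x)$.}
\end{equation}
By elementarity, \eqref{e:forced} holds in $V_\kappa$ with $\QQ=\QQ_\kappa$, and the antichains remain maximal in $\QQ_\kappa$. If $b=\N$, it follows that $q_0$ forces the conclusion of (1). By Lemma~\ref{l:basic}(4), so does the empty condition.

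To prove (2), let $h_\pi$, for $\pi\in S$, be the value of the name at the generic permutation $F_\xi\pi$. For $k\geq1$ put
$$A_k=\{x\subseteq\N:(\exists w\in k^\N)(\forall\pi\in S)\text{ if }w\circ\pi=w\text{ then }h_\pi^{-1}(x)=h^{-1}(x)\}.$$
For fixed $\pi$, the condition $w\circ\pi=w$ is clopen and the condition $h_\pi^{-1}(x)=h^{-1}(x)$ is closed. Hence $A_k$ is compact. These sets increase with $k$, and if $x\in A_k$ and $y\in A_l$ then $x\triangle y\in A_{kl}$.

If $x\in V_\xi$ then $h^{-1}(x)\in V_\xi$, so some condition $q$ obeyed by $F_\xi$ decides this set. Let $w$ be a function whose fibres are the atoms of the algebra generated by $\dom(q)$. Then $F_\xi\pi$ obeys $q$ whenever $w\circ\pi=w$. Thus $\pn\cap V_\xi\subseteq\bigcup_kA_k$. By Corollary~\ref{c:chain}, $\pn\cap V_\xi$ is not meagre in $W_\xi$, so some $A_k$ has non-empty interior. Finitely many translates of it by finite sets cover $\pn$, and finite sets belong to $V_\xi$. Hence $A_k=\pn$ for some larger $k$. By Shoenfield absoluteness this equality remains true in $V_{\xi+1}$.

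Let $z\in\pn\cap V_{\xi+1}$, let $w\in V_{\xi+1}$ witness that $z\in A_k$, and let $B$ be the set of fibres of $w$. Then $q=q_0\cup F_\xi|B$ belongs to $\QQ_\kappa$. Apply \eqref{e:forced} in $V_\kappa$ to $z$ and $q$, obtaining $q'$ and $n$. Given $m\in b\setminus n$, choose $(m,u,r)\in T$ with $r$ compatible with $q'$. The condition $q\cup r$ has its domain in $V_{\xi+1}$, so by Lemma~\ref{l:basic}(1) it is obeyed by some $F_\xi\pi$. Since $F_\xi\pi$ obeys $q$, it follows that $w\circ\pi=w$. Since it obeys $r$, it follows that $h_\pi(m)=u$. Therefore
$$m\in\psi(z)\iff u\in z\iff m\in h_\pi^{-1}(z)\iff m\in h^{-1}(z).$$

For (3), suppose that $z$ and a family $\mathcal G$ form an obstruction in $V_{\xi+1}$. In $V_\kappa$, every $g\in\mathcal G$ is almost contained in $\chi_{\psi(z)}$. For transforms this is because $\psi$ lifts a homomorphism, and for the functions $\chi_z\circ h$ it is (2). As $\mathcal G$ is uncountable, two of its members disagree with $\chi_{\psi(z)}$ on exactly the same finite set. These two are compatible, which is a contradiction.
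\end{proof}

\begin{theorem}\label{t:extend}
Assume $\diamondsuit$ on $\{\xi<\kappa:\operatorname{cf}(\xi)=\omega_1\}$. Then there is a tower iteration such that $V_\kappa$ satisfies Martin's Axiom and $\mathfrak c=\kappa$, and every automorphism of $\pnf$ in $V_\kappa$ extends to a unique trivial automorphism in $W_\kappa$.
\end{theorem}
\begin{proof}
The hypothesis implies that $\kappa^{<\kappa}=\kappa$. At successor stages let $\RR_\alpha$ be the product of Cohen forcing with a ccc partial order supplied by the usual bookkeeping for Martin's Axiom.

Code a name for a map $\pn\to\pn$ by a set of pairs of nice names. Since $|\PP_\alpha|<\kappa$ for $\alpha<\kappa$, the diamond sequence provides a $\PP_\xi$-name $\psi_\xi$ at each stage $\xi$ of cofinality $\omega_1$, so that every $\psi:\pn\to\pn$ in $V_\kappa$ satisfies $\psi\rs V_\xi=\psi_\xi$ for stationarily many such $\xi$. If $\psi_\xi$ lifts an automorphism in $V_\xi$ and can be obstructed over $W_\xi$, let $\RR_\xi$ be a ccc partial order of size at most $\aleph_1$ which adds an obstruction. In all remaining cases let $\RR_\xi$ be trivial. By Lemma~\ref{l:ccc} the iteration is ccc, so Martin's Axiom and $\mathfrak c=\kappa$ hold in $V_\kappa$.

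Let $\psi\in V_\kappa$ lift an automorphism $\Psi$. The sets $H(\aleph_1)^{V_\xi}$, for $\xi<\kappa$, have size less than $\kappa$ and their union is $H(\aleph_1)^{V_\kappa}$. They form a chain which is continuous at ordinals $\xi$ of uncountable cofinality, and $\QQ_\xi=\QQ_\kappa\cap V_\xi$ for such $\xi$ by Lemma~\ref{l:basic}(1). Hence there is $\xi$ which reflects $\psi$ and satisfies $\psi\rs V_\xi=\psi_\xi$. By Lemma~\ref{l:reflect}(3) and the choice of $\RR_\xi$, the map $\psi_\xi$ cannot be obstructed. Theorem~\ref{t:dichotomy} and Lemma~\ref{l:reflect}(1) now give $h_\Psi\in W_\kappa$ such that $\Psi([x])=[h_\Psi^{-1}(x)]$ for all $x\in V_\kappa$.

By Corollary~\ref{c:chain} and Lemma~\ref{l:unique}(1), whose proof involves only the one model $M$, this property determines $h_\Psi$ up to a finite set. In particular, both compositions of $h_\Psi$ and $h_{\Psi^{-1}}$ are almost equal to the identity. So $h_\Psi$ restricts to a bijection between cofinite sets, and its inverse induces the unique trivial extension of $\Psi$.
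\end{proof}

In $L$ the hypotheses on $\kappa$ hold for every regular $\kappa\geq\aleph_2$ which is not the successor of a cardinal of countable cofinality.

\begin{theorem}\label{t:main}
It is consistent with ZFC, with $\mathfrak c=\aleph_2$ or with $\mathfrak c$ arbitrarily large, that Martin's Axiom holds, that $\pnf$ has a nowhere trivial automorphism, and that:
\begin{enumerate}
\item $|\Aut|=\mathfrak c$;
\item the index extends to a homomorphism of $\Aut$ onto $\Z$, so that $\Aut$ is not simple;
\item there is a homomorphism which vanishes on $\Triv$ and maps $\Aut$ onto a vector space of dimension $\mathfrak c$ over $\Z/2\Z$;
\item every subgroup $\Gamma$ of $\Aut$ of size less than $\mathfrak c$ has an embedding into $\Triv$ which is the identity on $\Gamma\cap\Triv$.
\end{enumerate}
\end{theorem}
\begin{proof}
The model is the $V_\kappa$ of Theorem~\ref{t:extend}, and $\Aut$ and $\Triv$ will denote the groups computed there. Lemma~\ref{l:Phi} provides the nowhere trivial automorphism. Let $\hat\Psi\in W_\kappa$ be the trivial extension of $\Psi\in\Aut$. By uniqueness, $\Psi\mapsto\hat\Psi$ is a one-to-one homomorphism, and if $\Psi$ is trivial then the same bijection induces $\Psi$ and $\hat\Psi$.

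Each $\Psi$ is determined by a nice $\QQ_\kappa$-name for a bijection inducing $\hat\Psi$. There are only $\kappa^{\aleph_0}=\kappa$ such names, which proves (1). The index of $\hat\Psi$ is decided by the empty condition, so the map sending $\Psi$ to this integer belongs to $V_\kappa$. This proves (2).

For (3), write $F=F_\kappa$ and work in $W_\kappa$. For finite $B\subseteq\pn\cap V_\kappa$, let $\mathcal T_B$ be the set of transpositions which map each member of $B$ onto itself. These sets generate a proper filter on the set of all transpositions. Let $G$ be the group of $\Z/2\Z$-valued functions on the transpositions, modulo this filter.

Let $\Aut_0$ be the kernel of the homomorphism in (2). For $\Psi\in\Aut_0$ choose a name $H$ which the empty condition forces to be a permutation of $\N$ inducing $\hat\Psi$. Write $H(F')$ for its value at a variant $F'$ of $F$. By uniqueness, $H(F')=^*H(F)$. So $s(\Psi)\in G$ can be defined as the class of the function
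$$\tau\mapsto\text{the parity of }H(F)^{-1}H(F\tau).$$
This does not depend on $H$. If $H'$ is another such name, then some $q$ obeyed by $F$ forces $H'=\rho H$ for a particular $\rho\in S$. For $\tau\in\mathcal T_{\dom(q)}$ the variant $F\tau$ obeys $q$ too, and so $H'(F)^{-1}H'(F\tau)=H(F)^{-1}H(F\tau)$.

The map $s$ is a homomorphism. Indeed, for $H=H_1H_2$ the permutation $H(F)^{-1}H(F\tau)$ is the product of a conjugate of $H_1(F)^{-1}H_1(F\tau)$ with $H_2(F)^{-1}H_2(F\tau)$. It vanishes on $\Triv\cap\Aut_0$, where $H$ may be taken to name a permutation in $V_\kappa$. Let $\sigma$ be the automorphism induced by $n\mapsto n+1$. If $H$ serves for $\Psi$, then the permutation which fixes $0$ and sends $n+1$ to $H(n)+1$ serves for $\sigma\Psi\sigma^{-1}$. Hence $s(\sigma\Psi\sigma^{-1})=s(\Psi)$. Since $\Aut=\Aut_0\rtimes\langle\sigma\rangle$, the formula $s(\Psi\sigma^n)=s(\Psi)$ extends $s$ to a homomorphism $\Aut\to G$ vanishing on $\Triv$.

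For an invariant set $x$, let $\Phi_x$ be the automorphism which agrees with $\Phi$ below $[x]$ and with the identity below $[\N\setminus x]$. By Lemma~\ref{l:basic}(3) there is $\rho\in S$ such that $\rho F[x]=x$. Take the first such $\rho$ in a fixed enumeration of $S$, so that it depends only on $F[x]$. Let $H$ name the permutation equal to $\rho F$ on $x$ and to the identity elsewhere. This name serves for $\Phi_x$. For $\tau\in\mathcal T_{\{x\}}$, the permutation $H(F)^{-1}H(F\tau)$ is $\tau$ if $\tau$ moves points of $x$, and is the identity otherwise. If $x$ and $y$ are invariant and $x\triangle y$ is infinite, then every $\mathcal T_B$ contains a transposition of two points of $x\setminus y$ or of two points of $y\setminus x$. Hence $s(\Phi_x)\neq s(\Phi_y)$.

Now let $\Lambda\in V_\kappa$ be the subgroup of $\Aut$ generated by $\Triv$ and all squares. It is normal, and $\Aut/\Lambda$ is a vector space over $\Z/2\Z$. Since $s$ vanishes on $\Lambda$, Lemma~\ref{l:Phi} and (1) show that this space has size $\kappa$. This proves (3).

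For (4), choose for each $\Psi\in\Gamma$ a nice name $g_\Psi$ for a bijection between cofinite sets inducing $\hat\Psi$. If $\Psi$ is trivial, let it be the canonical name of a bijection in $V_\kappa$. There is a successor $\eta<\kappa$ such that all of these are $\QQ_\eta$-names belonging to $V_\eta$. Consider the statements that $g_\Psi$ is a bijection between cofinite sets, that $g_\Psi g_\Theta=^*g_{\Psi\Theta}$, and that $g_\Psi\neq^*g_\Theta$ when $\Psi\neq\Theta$. They are arithmetical and are forced by $\QQ_\kappa$ over $V_\kappa$. By Lemma~\ref{l:generic}, the variants of $F_\kappa$ are $\QQ_\eta$-generic over $V_\eta$, and every condition of $\QQ_\eta$ is obeyed by one of them. So these statements are also forced by $\QQ_\eta$ over $V_\eta$. Evaluating the names at $F_\eta$, which belongs to $V_\kappa$, gives the required embedding.
\end{proof}

By (3), in this model $\Triv$ lies in $2^{\mathfrak c}$ subgroups of index two, and $\Aut$ is not generated over $\Triv$ by fewer than $\mathfrak c$ elements. By (4), a finite system of equations and inequations with trivial coefficients has a trivial solution whenever it has any solution. In particular, trivial automorphisms which are conjugate in $\Aut$ are already conjugate in $\Triv$. Thus the conjugacy of the shift with its inverse, which Brian \cite{Br} derived from the Continuum Hypothesis, also fails to follow from the existence of a nowhere trivial automorphism.

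\end{document}
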